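\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Main Theorem]{mtheorem}
\declaretheorem[name=Lemma,numberwithin=section]{lemma}
\declaretheorem[name=Corollary,sibling=lemma]{corollary}
\declaretheorem[name=Definition,sibling=lemma,style=definition]{definition}
\declaretheorem[name=Remark,sibling=lemma,style=remark]{remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{ecc}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohtilde}{\tilde{\Oh}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fragment}[2]{[\,#1\,.\,.\,#2\,]}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

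\title{Splitting at the Bottleneck:\\
A Simple Reduction for Decremental Diameter and Eccentricities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{distance sensitivity oracle} (DSO) reports the distance between two
given nodes after the failure of a given edge. Hiken, Kirkpatrick, Nogler and
Vassilevska Williams [arXiv 2026] proved that a DSO and a set of canonical
shortest paths suffice to compute, for all single edge failures at once:
\begin{enumerate}[(a),nosep]
  \item the exact diameter, in $\Ohtilde(n^2)$ additional time;
  \item all eccentricities up to a factor $1+\eps$, in
        $\Ohtilde_\eps(n^2\log M)$ additional time for weights in
        $\fragment{1}{M}$;
  \item all eccentricities exactly, in $\Oh(n^{2.88})$ additional time, which
        their appendix lowers to $\Oh(n^{2.7228})$.
\end{enumerate}
We give a short, self-contained proof of all three statements. It rests on one
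observation: if a segment of a shortest path is split at the last edge whose
failure does the most damage, then on each side the replacement distances obey
a one-line formula. The proof also improves the bound in (c) to
$\Ohtilde(n^{(3+\omega)/2})=\Oh(n^{2.686})$, using only square Boolean matrix
multiplication.
\end{abstract}

\section{Introduction}

In the \emph{sensitivity} setting, a graph $\bG$ with $n$ nodes is preprocessed
once, and each query asks about $\bG$ after a small, temporary change. Here the
change is the deletion of one edge $e$. A query of the \emph{decremental
diameter} problem names $e$ and asks for $\diam(\bG\setminus e)$. A query of the
\emph{all-node decremental eccentricities} problem also names a node $x$ and
asks for $\ecc_{\bG\setminus e}(x)$.

Both quantities are maxima of replacement distances $d_{\bG\setminus e}(x,y)$,
which a \emph{distance sensitivity oracle} (DSO) reports one at a time.
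Efficient DSOs are known. For example, for $m$ edges of nonnegative weight, the
oracle of Bernstein and Karger~\cite{BK09} has constant query time
after\footnote{We hide polylogarithmic factors in $n$ with $\Ohtilde(\cdot)$, and
also polynomial factors in $1/\eps$ with $\Ohtilde_\eps(\cdot)$.}
$\Ohtilde(mn+n^2)$ preprocessing. The question is how much more it costs to get
the maxima.

\paragraph{Previous Results:}
Henzinger, Lincoln, Neumann and Vassilevska Williams~\cite{HLNV17} proved
conditional lower bounds for these problems. Bil\`o, Cohen, Friedrich and
Schirneck~\cite{BCFS21} used a DSO to approximate the decremental diameter of
unweighted graphs within $1+\eps$, and Bil\`o et al.~\cite{BCCFS22} turned a DSO
of stretch $\sigma$ into an eccentricity oracle of stretch $1+\sigma$.
Hiken, Kirkpatrick, Nogler and Vassilevska Williams~\cite{HKNV26} then obtained
reductions that are exact and work on every graph. Besides the DSO, they assume
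\emph{canonical shortest paths}: one shortest path per pair of nodes, chosen so
that the family is closed under taking subpaths. The bounds of their first main
theorem are listed in Table~\ref{tab:results}.

\subsection*{Our Results}

We give a simpler proof of all three parts of that theorem, with a better bound
in the third. The other results of~\cite{HKNV26}, such as those on sparse graphs
and on edge insertions, are independent of it and are not treated here.

\begin{restatable}{mtheorem}{mainthm}\label{thm:main}
Consider an $n$-node graph $\bG$, which may be directed and may be weighted.
Assume that a DSO for $\bG$ with $\Oh(1)$ query time can be built in time $\sP$,
and that canonical shortest paths of $\bG$ can be found in time $\sT$. Then there
are data structures with $\Oh(1)$ query time for:
\begin{enumerate}[(i)]
  \item decremental diameter, with preprocessing time
        $\sP+\sT+\Oh(n^2\log^2 n)$;
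  \item $(1+\eps)$-approximate all-node decremental eccentricities, for
        $0<\eps\le1$ and weights in $\fragment{1}{M}$, with preprocessing time
        $\sP+\sT+\Oh(\eps^{-1}n^2\log n\log(nM))$;
  \item exact all-node decremental eccentricities, with preprocessing time
        $\sP+\sT+\Oh(n^{(3+\omega)/2}\log n)$, where $\omega$ is the matrix
        multiplication exponent.
\end{enumerate}
\end{restatable}

\begin{table}[t]
\centering\small
\caption{Preprocessing time on top of $\sP+\sT$. For ease of comparison, the
numerical exponents use the matrix multiplication bounds of~\cite{ADVXXZ25}
(in particular $\omega<2.3714$), as in~\cite{HKNV26}.}
\label{tab:results}
\medskip
\begin{tabular}{llll}
\toprule
Problem & \cite[Sec.~4]{HKNV26} & \cite[App.~A]{HKNV26} & This paper\\
\midrule
exact diameter & $\Oh(n^2\log^4 n)$ & & $\Oh(n^2\log^2 n)$\\
$(1+\eps)$-approx.\ eccentricities & $\Ohtilde_\eps(n^2\log M)$ & &
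  $\Ohtilde_\eps(n^2\log M)$\\
exact eccentricities & $\Oh(n^{2.88})$ & $\Oh(n^{2.7228})$ & $\Oh(n^{2.686})$\\
\bottomrule
\end{tabular}
\end{table}

The exponent in (iii) is at most both earlier exponents, whatever the true cost
of matrix multiplication.\footnote{The first earlier exponent is
$2+(7-\omega)/(10-2\omega)$, and the comparison rearranges to
$(3-\omega)(4-\omega)\ge0$. The second is $2+\rho$, for any $\rho\in[0,1]$ whose
rectangular exponent satisfies $\omega(1,\rho,1)\le3\rho$. For such $\rho$ we
have $\omega\le\omega(1,\rho,1)+1-\rho\le1+2\rho$. The authors of~\cite{HKNV26}
attribute the second bound to ChatGPT Astra.}
It equals the exponent of the max-min product algorithm of Duan and
Pettie~\cite{DP09}. Hiken et al.\ point to this product as the barrier for a
general exact reduction.

\subsection*{A Note on Randomness}

The only random choice is an ordering of the nodes. Answers are always correct,
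and the time bounds hold with high probability. Remark~\ref{rem:det} gives a
deterministic variant that is slower by a polylogarithmic factor.

\section{Technical Overview}

\paragraph{The subproblem:}
Deleting $e$ can affect a pair $(x,y)$ only if $e$ lies on its canonical path
$\pi(x,y)$. This still leaves up to $\Theta(n^3)$ values to query. We keep the
outer plan of~\cite{HKNV26}, which is to cut the paths into segments and to
handle together all pairs that share a segment $\pi(a,b)$. Let $e_1,\dots,e_h$
be the edges of the segment. Write $d$ for distances in $\bG$ and $d_i$ for
distances in $\bG\setminus e_i$.

\paragraph{The earlier solution:}
Hiken et al.\ express $d_i(x,y)$ as a minimum of four terms, one of which is the
\emph{bottleneck value} $q(x,y)=\max_i d_i(x,y)$. They construct monotone proxies
for two other terms, find two breakpoints for each pair, and treat the three
resulting ranges separately, using search trees with splits, merges and subtree
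maxima. Their exact eccentricities further need either a second sampling scheme
and max-min products, or rectangular max-min products.

\paragraph{Using the position of the bottleneck:}
We use the last index $\mu$ at which $q(x,y)$ is attained. If $d_i(x,y)<q(x,y)$,
then the replacement path for $e_i$ must use $e_\mu$, and so it has rejoined the
segment. This gives
\[
  d_i(x,y)=\min\{q(x,y),\,d_i(x,b)+d(b,y)\}\ \text{ for } i\le\mu,
  \qquad
  d_i(x,y)=d(x,a)+d_i(a,y)\ \text{ for } i>\mu .
\]
No proxies or further breakpoints are needed. The first expression is maximized
with a sorted list of undominated points. The second is maximized with a running
maximum for the diameter, and with Boolean matrix products for exact
eccentricities. For approximate eccentricities we do not even compute $\mu$: a
two-pointer scan suffices. One random ordering of the nodes supplies the
segments for all three problems.

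\paragraph{Ideas taken from earlier work:}
Cutting paths at nodes of record priority is due to Bernstein and
Karger~\cite{BK08,BK09}. We replace their sampling levels by a random
permutation, analyzed as for treaps~\cite{SA96}. Bottlenecks are also theirs:
Lemma~\ref{lem:exchange} is a form of the rerouting argument behind their
Bottleneck Lemma, and Lemma~\ref{lem:search} is their binary
search~\cite[Section~6]{BK09}, arranged to return the last maximizer. The scan in
Lemma~\ref{lem:approx} is a variant of the folklore saddleback search. The
sorting and grouping in Lemma~\ref{lem:exact} is the standard method for Boolean
min-plus products~\cite{Cha10,Yus09}, which Abboud et al.~\cite{AFJVX25} also
apply to thin matrices. We prove each of these steps below.

\section{Preliminaries}

\paragraph{Graph notation.}
Let $\fragment{i}{j}\coloneqq\{i,\dots,j\}$ and $\max\emptyset\coloneqq-\infty$.
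We fix $\bG=(V,E)$ with $n\ge2$ nodes. Weights may be zero or negative, as long
as no closed walk has negative weight, and they can be added and compared in
constant time. We write $d(x,y)$ for $d_{\bG}(x,y)$. Distances to unreachable
nodes are $\infty$. As usual, $\ecc_{\bG}(x)\coloneqq\max_y d_{\bG}(x,y)$ and
$\diam(\bG)\coloneqq\max_x\ecc_{\bG}(x)$. A $(1+\eps)$-approximation of $z$ is a
value between $z$ and $(1+\eps)z$.

\paragraph{Canonical paths.}
For each ordered pair with $d(x,y)<\infty$ we are given a simple shortest path
$\pi(x,y)$, and its subpath from a node $u$ to a later node $v$ is $\pi(u,v)$.
The paths starting at $x$ form a tree $\bT_x$, given by parent pointers.
Traversing these trees yields the weight, the number of edges, and the first and
last edge of every canonical path in $\Oh(n^2)$ total time. Reversing all edges
and paths exchanges sources with targets and preserves our assumptions. This is
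what we mean by \emph{symmetry}.

\paragraph{Matrix products.}
Two $N\times N$ Boolean matrices can be multiplied in time $\Oh(N^\omega)$, where
$2\le\omega<2.3714$~\cite{ADVXXZ25}. As is customary, we omit the arbitrarily
small constant that the definition of $\omega$ adds to the exponent.

\section{Decremental Diameter and Eccentricities}

Section~\ref{sec:split} defines the subproblem and proves the two formulas.
Section~\ref{sec:solve} solves the subproblem, and Section~\ref{sec:together}
derives Main Theorem~\ref{thm:main}. Throughout, the DSO and the canonical paths
are already available.

\subsection{Splitting at the Bottleneck}\label{sec:split}

\begin{definition}\label{def:bundle}
A \emph{bundle} consists of a path $\pi(a,b)$ with edges $e_1,\dots,e_h$ in this
order, where $h\ge1$, and a nonempty set $P$ of pairs $(x,y)$ such that
$\pi(x,y)$ contains $\pi(a,b)$ as a subpath. Let $X$ and $Y$ be the sets of first
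and second components of the pairs in $P$. The \emph{size} of the bundle is
$s\coloneqq|P|+h|X|+h|Y|$. For $i\in\fragment{1}{h}$ and $x\in X$, set
\[
  d_i\coloneqq d_{\bG\setminus e_i}
  \qquad\text{and}\qquad
  F_i(x)\coloneqq\max\{d_i(x,y):(x,y)\in P\}.
\]
\end{definition}

We fix one bundle until the end of Section~\ref{sec:solve}. Each value of $d_i$
costs one DSO query. The next lemma is all that we need to know about
replacement paths.

\begin{lemma}\label{lem:exchange}
For every $(x,y)\in P$ and $i\in\fragment{1}{h}$:
\begin{enumerate}[(a)]
  \item $d_i(x,y)\le d_i(x,b)+d(b,y)$, with equality if $d_i(x,y)<d_j(x,y)$ for
        some $j>i$;
  \item $d_i(x,y)\le d(x,a)+d_i(a,y)$, with equality if $d_i(x,y)<d_j(x,y)$ for
        some $j<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove (a). The inequality holds because $\pi(b,y)$
avoids $e_i$. Suppose that $d_i(x,y)<d_j(x,y)$ with $j>i$. Then a shortest
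$x$-$y$ path in $\bG\setminus e_i$ exists and must use $e_j$. In particular, it
visits the node $v$ that follows $e_j$ on $\pi(a,b)$. Since $\pi(v,b)$ avoids
$e_i$,
\[
  d_i(x,y)\ \ge\ d_i(x,v)+d(v,y)\ =\ d_i(x,v)+d(v,b)+d(b,y)
  \ \ge\ d_i(x,b)+d(b,y).\qedhere
\]
\end{proof}

For $(x,y)\in P$, let $q(x,y)\coloneqq\max_i d_i(x,y)$, and let the
\emph{bottleneck} $\mu(x,y)$ be the \emph{last} index that attains this maximum.

\begin{corollary}\label{cor:split}
For every $(x,y)\in P$ and $i\in\fragment{1}{h}$,
\[
  d_i(x,y)=
  \begin{cases}
    \min\{q(x,y),\ d_i(x,b)+d(b,y)\} & \text{if } i\le\mu(x,y),\\
    d(x,a)+d_i(a,y) & \text{if } i>\mu(x,y).
  \end{cases}
\]
\end{corollary}

\begin{proof}
If $d_i(x,y)<q(x,y)$, apply the equality cases of Lemma~\ref{lem:exchange} with
$j=\mu(x,y)$. Otherwise $d_i(x,y)=q(x,y)$, so $i\le\mu(x,y)$, and the minimum
equals $q(x,y)$ by the inequality in (a).
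\end{proof}

\begin{lemma}[Adapted from~\cite{BK09}]\label{lem:search}
We can compute $\mu(x,y)$ and $q(x,y)$ for all $(x,y)\in P$ in time
$\Oh(s\log n)$.
\end{lemma}

\begin{proof}
Halve $\fragment{1}{h}$ recursively. For each $y\in Y$ and each of the $\Oh(h)$
resulting intervals, store the last maximizer of $i\mapsto d_i(a,y)$ in the
interval. Bottom-up, this takes time $\Oh(h|Y|)$.

Fix $(x,y)\in P$. We find the last maximizer of $i\mapsto d_i(x,y)$ in an
interval recursively, a single index being the base case. Let $I'$ and $I''$ be
the left and right halves, and let $k$ be the index stored for $y$ and $I''$.
\begin{itemize}
  \item Suppose that $d_k(x,y)=d(x,a)+d_k(a,y)$. By
  Lemma~\ref{lem:exchange}(b), all $i\in I''$ satisfy
  $d_i(x,y)\le d(x,a)+d_i(a,y)\le d_k(x,y)$, and the second inequality is strict
  for $i>k$. So $k$ is the answer for $I''$. Recurse on $I'$ and return the
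  better of the two indices, preferring $k$ in a tie.
  \item Otherwise, Lemma~\ref{lem:exchange}(b) shows that $d_j(x,y)\le d_k(x,y)$
  for all $j<k$. So the answer lies in $I''$, and we recurse on $I''$.
\end{itemize}
Each pair takes time $\Oh(\log n)$.
\end{proof}

\subsection{Solving the Subproblem}\label{sec:solve}

Following the two cases of Corollary~\ref{cor:split}, write
$F_i(x)=\max\{L_i(x),R_i(x)\}$, where
\begin{align*}
  L_i(x)&\coloneqq\max\{d_i(x,y):(x,y)\in P,\ i\le\mu(x,y)\},\\
  R_i(x)&\coloneqq\max\{d_i(x,y):(x,y)\in P,\ i>\mu(x,y)\}.
\end{align*}

\begin{lemma}\label{lem:left}
We can compute $L_i(x)$ for all $x\in X$ and $i\in\fragment{1}{h}$ in time
$\Oh(s\log n)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:search} and fix $x$. We go through $i=h,\dots,1$. In round
$i$, we insert the point $(q,\beta)=(q(x,y),d(b,y))$ for every $(x,y)\in P$ with
$\mu(x,y)=i$. Let $t\coloneqq d_i(x,b)$. By Corollary~\ref{cor:split}, $L_i(x)$
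is the maximum of $\min\{q,t+\beta\}$ over the points inserted so far.

Discard a point whenever another kept point is at least as large in both
coordinates. Store the kept points in a balanced search tree by increasing $q$,
and hence by decreasing $\beta$. The points with $q\le t+\beta$ form a prefix of
this order. The value $\min\{q,t+\beta\}$ increases along the prefix and decreases
along the rest. So the maximum is at one of the at most two points next to the
boundary, and one search finds it.

\step{Runtime:}
One search also tells whether a new point is dominated. If it is not, the points
that it dominates are consecutive and adjacent to its position. Each point is
inserted and discarded at most once, so the total over all $x$ is
$\Oh((|P|+h|X|)\log n)$.
\end{proof}

For the diameter we need only the maximum of $R_i(x)$ over $x$, so we may group
the pairs by target.

\begin{corollary}\label{cor:diam}
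We can compute $\max_{x\in X}F_i(x)$ for all $i\in\fragment{1}{h}$ in time
$\Oh(s\log n)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:left} gives $\max_x L_i(x)$. By Corollary~\ref{cor:split},
\[
  \max_{x\in X}R_i(x)=
  \max_{y\in Y}\Big(d_i(a,y)+\max\{d(x,a):(x,y)\in P,\ \mu(x,y)<i\}\Big),
\]
where we skip each $y$ whose inner set is empty. For fixed $y$, the inner set
only grows with $i$. One running maximum per $y$ therefore evaluates the
right-hand side for all $i$ in total time $\Oh(|P|+h|Y|)$.
\end{proof}

Approximate eccentricities follow directly from Lemma~\ref{lem:exchange}.

\begin{lemma}\label{lem:approx}
Let $0<\eps\le1$ and let the weights lie in $\fragment{1}{M}$. We can compute a
$(1+\eps)$-approximation of $F_i(x)$ for all $x\in X$ and $i\in\fragment{1}{h}$
in time $\Oh(s\,\eps^{-1}\log(nM))$.
\end{lemma}

\begin{proof}
Each $F_i(x)$ is infinite or lies between $1$ and $nM$. Take as thresholds
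$\infty$ and the powers of $1+\eps$ between $1$ and $nM$. It suffices to decide
whether $F_i(x)\ge\tau$ for every threshold $\tau$, since we can then output
$(1+\eps)\tau$ for the largest $\tau$ that passes.

Fix $x$ and $\tau$. List the nodes $y$ with $(x,y)\in P$ by nonincreasing
$d(b,y)$, and start with $i=1$. While $i\le h$ and the list is nonempty, let $y$
be its first node and apply the first rule that fits:
\begin{enumerate}[(1)]
  \item If $d_i(x,y)\ge\tau$, answer \emph{yes} for $i$ and increment $i$.
  \item If $d_i(x,b)+d(b,y)<\tau$, answer \emph{no} for $i$ and increment $i$.
  \item Otherwise, remove $y$ from the list.
\end{enumerate}
If the list runs out, answer \emph{no} for all remaining indices.

\step{Correctness:}
When rule (3) applies, the inequality in Lemma~\ref{lem:exchange}(a) is strict.
Hence $d_j(x,y)\le d_i(x,y)<\tau$ for all $j\ge i$, and $y$ is irrelevant from now
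on. When rule (2) applies, every $y'$ still in the list has
$d_i(x,y')\le d_i(x,b)+d(b,y')<\tau$ by the order of the list. Rule (1) is correct
by the definition of $F_i(x)$.

\step{Runtime:}
We sort the lists once, in time $\Oh(|P|\log n)$. Every step advances $i$ or
shortens the list. So each of the $\Oh(\eps^{-1}\log(nM))$ thresholds costs
$\Oh(|P|+h|X|)$ over all $x$.
\end{proof}

For exact eccentricities we need the individual values $R_i(x)$.

\begin{lemma}\label{lem:exact}
We can compute $F_i(x)$ for all $x\in X$ and $i\in\fragment{1}{h}$ in time
$\Oh(s\,n^{(\omega-1)/2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:left}, only the values $R_i(x)$ remain. Let
$\Delta\coloneqq\lceil n^{(\omega-1)/2}\rceil$, and cut $\fragment{1}{h}$ into
\emph{blocks} of $\Delta$ consecutive indices, the last possibly shorter. For each
$(x,y)\in P$, query $d_i(x,y)$ for all $i>\mu(x,y)$ in the block of $\mu(x,y)$.
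This accounts for the pairs whose bottleneck is in the same block as $i$.

Now let $I$ be a block other than the first. Define a Boolean $X\times Y$ matrix
$A$ by setting $A[x,y]=1$ if and only if $(x,y)\in P$ and $\mu(x,y)$ lies in a
block before $I$. For each $i\in I$, sort $Y$ by nonincreasing $d_i(a,y)$. By
Corollary~\ref{cor:split}, $d_i(x,y)=d(x,a)+d_i(a,y)$ whenever $A[x,y]=1$. So, to
finish $R_i(x)$, it suffices to find the first $y$ in the $i$th order with
$A[x,y]=1$, if there is one.

Cut each order into \emph{groups} of $\Delta$ consecutive nodes, the last possibly
smaller. Let $B$ be the matrix whose columns are the indicator vectors of all
these groups, except for the last group of each order. It has $|Y|$ rows and at
most $\Delta(\lceil|Y|/\Delta\rceil-1)<|Y|$ columns. The Boolean product $AB$
tells us, for each $x$, which of these groups contain a node $y$ with $A[x,y]=1$.
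For each $x\in X$ and $i\in I$, scan the first such group of the $i$th order, or
the last group if there is none. This finds the desired $y$ if it exists.

\step{Runtime:}
The direct queries cost $\Oh(\Delta|P|)$. Let $N\coloneqq\max\{|X|,|Y|\}$. Each
block other than the first costs $\Oh(\Delta|Y|\log n)$ for sorting and
$\Oh(\Delta^2|X|)$ for scanning. Building, multiplying and reading its matrices
costs $\Oh(N^\omega)\le\Oh(Nn^{\omega-1})\le\Oh(N\Delta^2)$. There are fewer than
$h/\Delta$ such blocks, and $\log n=\Oh(\Delta)$, so the total is
$\Oh(\Delta|P|+\Delta hN)=\Oh(\Delta s)$.
\end{proof}

\subsection{Putting the Bundles Together}\label{sec:together}

A family of bundles is a \emph{cover} if, for every canonical path $\pi(x,y)$ and
every edge $e$ on it, some bundle has $(x,y)\in P$ and $e\in\pi(a,b)$.

\begin{lemma}\label{lem:cover}
We can compute a cover of total size $\Oh(n^2\log n)$. With high probability,
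this takes time $\Oh(n^2\log^2n)$.
\end{lemma}

\begin{proof}
Give the nodes distinct \emph{heights} by a uniformly random permutation. A node
of a path is a \emph{left record} if it is higher than all nodes before it, and a
\emph{right record} if it is higher than all nodes after it. Cut every path
$\pi(x,y)$ into \emph{segments} at its records. For each $\pi(a,b)$ that occurs as
a segment, form the bundle of all pairs for which it does. These bundles form a
cover.

The left records of $\pi(x,y)$ ascend from $x$ to the highest node, and the right
records descend from there to $y$. Hence each segment $\pi(a,b)$ of $\pi(x,y)$
has two properties:
\begin{enumerate}[(1)]
  \item None of its interior nodes is higher than $b$.
  \item It is determined by $x$ and $b$. Indeed, $a$ is the last node of
  $\pi(x,b)$ that is higher than $b$ if there is one, and otherwise $a$ is the
  last left record of $\pi(x,b)$ before $b$.
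\end{enumerate}

\step{Size:}
Let $H\coloneqq\sum_{j=1}^n1/j$. The $j$th node of a path is a left record with
probability $1/j$, and symmetrically for right records. So a path has at most $2H$
segments in expectation. Summing over the bundles,
$\mathbb{E}\big[\sum|P|\big]\le2n^2H$.

By (2), each pair $(x,b)$ contributes the length of at most one segment to
$\sum h|X|$. By (1), this length can be $j$ or more only if $b$ is the highest of
the last $j$ nodes of $\pi(x,b)$, which has probability $1/j$. Therefore
$\mathbb{E}\big[\sum h|X|\big]\le n^2H$. By symmetry, the same holds for
$\sum h|Y|$. The expected total size is thus at most $4n^2H$.

\step{Runtime:}
Traversing the trees $\bT_x$ gives the highest node of every canonical path in
time $\Oh(n^2)$. The last left record of $\pi(x,y)$ is its highest node. The left
record before a left record $v\ne x$ is the highest node of $\pi(x,u)$, where $u$
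is the parent of $v$ in $\bT_x$. Right records are symmetric. So we list the
segments in constant time each and collect them in a table indexed by $(a,b)$. In
all, building the bundles takes time linear in $n^2$ plus their total size. We
restart with a new permutation as soon as the size exceeds $8n^2H$. By Markov's
inequality, an attempt succeeds with probability at least $1/2$, so $\Oh(\log n)$
attempts suffice with high probability.
\end{proof}

\mainthm*

\begin{proof}
Build the DSO, the canonical paths and the cover of Lemma~\ref{lem:cover}.
Deleting $e$ decreases no distance, and it leaves $d(x,y)$ unchanged unless $e$
lies on $\pi(x,y)$. By the definition of a cover,
\[
  \ecc_{\bG\setminus e}(x)=\max\Big\{\ecc_{\bG}(x),\
     \max_{e_i=e,\ x\in X}F_i(x)\Big\},
  \qquad
  \diam(\bG\setminus e)=\max\Big\{\diam(\bG),\
     \max_{e_i=e}\,\max_{x\in X}F_i(x)\Big\},
\]
where the maxima with subscript $e_i=e$ range over all bundles and indices $i$
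that meet the stated conditions.

For (i), keep one entry per edge, initially $\diam(\bG)$. Apply
Corollary~\ref{cor:diam} to each bundle, and raise the entry of $e_i$ to
$\max_xF_i(x)$ if it is smaller. A query reads one entry.

For (ii) and (iii), keep one entry for each node $x$ and each edge of $\bT_x$,
initially $\ecc_{\bG}(x)$. Apply Lemma~\ref{lem:approx} or Lemma~\ref{lem:exact},
respectively, to each bundle, and raise the entries $(x,e_i)$ in the same way. A
query $(x,e)$ uses the parent pointers to check whether $e$ is in $\bT_x$. It
returns the stored entry if so, and $\ecc_{\bG}(x)$ otherwise.

\step{Runtime:}
In the three cases, a bundle costs its size times $\Oh(\log n)$,
$\Oh(\eps^{-1}\log(nM))$ and $\Oh(n^{(\omega-1)/2})$, respectively. The sizes sum
to $\Oh(n^2\log n)$.
\end{proof}

\begin{remark}[A deterministic cover]\label{rem:det}
As in~\cite{BK09}, greedy hitting sets can replace the random choice. Given $K$
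subsets of $V$ of size $r$, repeatedly picking a node that lies in the most unhit
subsets hits them all with $\Oh((n/r)\log(K+1))$ nodes, in time $\Ohtilde(n+Kr)$.

Let $S_0\coloneqq V$. Let $S_{k+1}$ be the greedy hitting set of the canonical
paths that start in $S_k$ and have exactly $2^k$ nodes. Then
$|S_k|=\Oh(2^{-k}n\log n)$, each round takes time $\Ohtilde(n^2)$, and
$S_{k+1}=\emptyset$ once $2^k>n$. By induction, every canonical path with $2^k$
nodes meets $S_k$: a path with $2^{k+1}$ nodes has a node of $S_k$ in its first
half, and the $2^k$ nodes starting there meet $S_{k+1}$.

Give $v$ the height $\max\{k:v\in S_k\}$, and cut the paths at their (strict)
records as before. Each path has $\Oh(\log n)$ segments. Ties can create one
segment between the first and the last highest node of a path, so we tabulate both
of these nodes. Properties (1) and (2) hold for all segments, including this one.
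If $b$ has height $k$, then by (1) the interior of a segment ending at $b$ misses
$S_{k+1}$, so the segment has at most $2^{k+1}$ edges. By (2),
$\sum h|X|\le\sum_k n|S_k|2^{k+1}=\Oh(n^2\log^2n)$, and symmetrically for
$\sum h|Y|$. We obtain a cover of total size $\Oh(n^2\log^2n)$ in deterministic
time $\Ohtilde(n^2)$.
\end{remark}

\end{document}
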